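\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eth{\text{\dh}}
\def\osc{\mathop{\rm osc}}
\def\mm{\mathfrak{m}}

\begin{document}

\title{Exact energy-momentum, news and mass of generic isolated horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holomorphic spinor equations are solved on every cut of a
non-expanding horizon, without symmetry or slow rotation, and the
Dougan--Mason energy-momentum is obtained in closed form. Normalizing
the spin frame adds a term to the flux law of Wu and Wang, and the
completed law is integrated exactly. Their news function measures the
change of cut and can be non-zero on the Schwarzschild horizon. For a
black hole horizon we determine the supremum of the mass over all
marginally trapped cuts. This conserved mass depends only on the
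horizon metric and the rotation potential. When finite it has a unique
rest frame, and it obeys a sharp Penrose-type inequality and a hoop
inequality. On the Kerr horizon it equals the ADM mass for every spin,
including the extremal one. The closed formula extends to weakly
sheared dynamical horizons with an explicit error bound.
\end{abstract}

\maketitle

\section{Introduction}

To find an event horizon one must know the whole future of space-time.
Ashtekar and collaborators \cite{ABF,ABL} replaced it, for a black hole
in equilibrium, by a null hypersurface with local conditions on it. The
weakest such notion is the \textit{non-expanding horizon} (NEH). Weakly
isolated and isolated horizons are special cases, and all of them admit
radiation in the exterior. A black hole that absorbs radiation is
described instead by a \textit{dynamical horizon} \cite{AK}.

The mass usually assigned to these horizons is the Kerr function of
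area and angular momentum \cite{ABLmech}. It agrees with the Kerr mass
by construction, and it needs a rotation field, supplied by a symmetry
or by a further prescription \cite{Korzynski}. General quasi-local
masses \cite{Szabados} need neither, but they tend to miss the Kerr
value. The Hawking mass gives the irreducible mass, and the
Kijowski--Liu--Yau mass gives twice the ADM mass already at zero spin
\cite{DT}. The spinorial mass of Dougan and Mason \cite{DM} was
evaluated on the Kerr horizon by Bergqvist \cite{Bergqvist}, whose
calculation has recently been adapted to Kerr--AdS \cite{Rallabhandi}.
As far as we know, it has not been evaluated on a general horizon, and
its dependence on the cut has not been determined.

Wu and Wang \cite{WW,WW2} showed that frame alignment on a NEH leads to
the Dougan--Mason spinors. They wrote the Nester--Witten integral and
its time derivative in terms of these spinors, and they identified the
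time derivative $\dot\mu_0$ of the incoming expansion as a news
function. In \cite{WW} the spinors are not solved for and the spin
frame is not normalized, so no value of the mass or of its change
results. The meaning of this news also needs explanation, because the
fluxes associated with the symmetries of a NEH were later shown to
vanish \cite{AKKL2}.

In this paper we solve the spinor equations. The energy-momentum of a
cut with incoming expansion $\mu=-h/2$ is
\be
P=\frac{\oint h\,Y\,dS}{2\,\big|\oint h\,e^{iU}dS\big|},
\label{P}
\ee
where $Y$ is the isometric embedding of the horizon metric $q$ in a
Minkowski light cone and $U$ is the rotation potential. This gives the
complete flux law and its integral. It also lets us remove the
dependence on the cut. On a black hole horizon, the supremum $M_\Delta$
of the mass over marginally trapped cuts is the least number for which
\be
q\le 4M_\Delta^2\cos^2(U-\chi)\;\mathring q
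\label{main}
\ee
holds with some constant $\chi$ and some unit round metric $\mathring q$
conformal to $q$. No property of the Kerr family enters this
definition, and yet $M_\Delta$ is exactly the ADM mass on every Kerr
horizon.

We use the signature $(+---)$, units $G=c=1$ and the Newman--Penrose
(NP) formalism \cite{NP,PR}, in which $\Lambda$ is $1/24$ of the scalar
curvature. All fields are smooth. The two-metric $q$ is taken positive
definite, and $|y|=\sqrt{y\cdot y}$ for a causal Minkowski vector $y$.

\section{The generic isolated horizons}\label{sec:IH}

\paragraph*{Definition.} A null hypersurface $\Delta$ is a
\textit{non-expanding horizon} if (1) it is diffeomorphic to
$S\times\mathbb R$, where $S$ is a two-sphere and the lines
$\mathbb R$ are the generators, (2) its null normals $\ell$ have zero
expansion, and (3) the field equations hold on $\Delta$, with
$T^a{}_b\ell^b$ future causal.

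\smallskip
We recall some consequences \cite{ABL}. On $\Delta$,
\be
\kappa=\rho=\sigma=0,\qquad \Phi_{00}=\Phi_{01}=0. \label{neh}
\ee
All cuts have the same metric $q$, which we regard as a metric on the
sphere $S$ of generators. Its area element is $dS$, its area is $A$ and
its Gauss curvature is $K$. The rotation one-form is defined by
$\nabla_X\ell=\omega(X)\ell$ for $X$ tangent to $\Delta$. It obeys
${\cal L}_\ell\omega=d\kappa_{(\ell)}$, where
$\kappa_{(\ell)}=\omega(\ell)$, and it changes by $d\ln f$ under
$\ell\mapsto f\ell$.

For an affinely parametrized $\ell$, the form $\omega$ therefore
descends to $S$. A further rescaling makes it divergence free and fixes
$\ell$ up to a constant factor \cite{AKKL1}. We call this $\ell$ the
\textit{canonical normal}. Its $\omega$ is the Hodge dual of an exact
form, so
\be
\omega(m)=i\,\delta U \label{U}
\ee
for a real function $U$ on $S$, the \textit{rotation potential}. Its
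sign and additive constant will not affect any mass or momentum. We
write $\osc U=\max U-\min U$.

By uniformization there is a conformal diffeomorphism $\mathbf e$ from
$S$ to the unit sphere in $\mathbb R^3$. Write $q=R^2\mathring q$, where
$\mathring q=d\mathbf e\cdot d\mathbf e$ and $R>0$, and put
\be
Y=R\,(1,\mathbf e)\in\mathbb R^{1,3}. \label{Y}
\ee
This is the classical isometric embedding of $(S,q)$ in the light cone.
Another choice of $\mathbf e$ changes $Y$ by a Lorentz transformation.
The unit round metrics conformal to $q$ are exactly
\be
q_t=(t\cdot Y)^{-2}q, \label{qt}
\ee
where $t$ is a future unit timelike vector \cite{PR,AKKL1}.

We assume the null energy condition in a neighborhood of $\Delta$. It
is used only to ensure that
\be
D(\Phi_{11}+3\Lambda)=0 \quad\text{on }\Delta. \label{matter}
\ee
Indeed, by (\ref{neh}) the contracted Bianchi identity reduces to
$D(\Phi_{11}+3\Lambda)=-n^a\nabla_a\Phi_{00}$. The right side vanishes
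because $\Phi_{00}$ is non-negative near $\Delta$ and zero on $\Delta$.

\smallskip
\paragraph*{Definition.} A cut is \textit{marginally trapped} if its
incoming expansion $\mu$ is negative everywhere. A NEH is a
\textit{black hole horizon} if its generators are future complete and
every cut has a marginally trapped cut to its future.

\smallskip
No symmetry is required, and extremal horizons are allowed. Formula
(\ref{P}) and the flux law will hold on any NEH. The black hole
condition is needed only to decide which functions $\mu$ occur.

\section{Frame setting and change of cut}\label{sec:cut}

\textbf{Gauge choice}

Take a null normal and a function $v$ on $\Delta$ with $Dv=1$. Choose
$m$ tangent to the cuts $v={\rm const}$, so that $n_a$ pulls back to
$dv$. Then $\mu$ is real and $\pi=\alpha+\bar\beta=\omega(\bar m)$. With
(\ref{neh}), the NP equation for $D\mu$ and the Gauss equation are
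\begin{align*}
D\mu+\kappa_{(\ell)}\mu&=\delta\pi+(\beta-\bar\alpha)\pi+\pi\bar\pi
+\Psi_2+2\Lambda,\\
K/2&=-{\rm Re}\,\Psi_2+\Phi_{11}+\Lambda .
\end{align*}
Taking the real part of the first and eliminating $\Psi_2$ gives
\be
2(D\mu+\kappa_{(\ell)}\mu)={\rm div}\,\omega+|\omega|^2-V,
\label{Dmu}
\ee
where $V=K-2(\Phi_{11}+3\Lambda)$, and the divergence and norm are
those of $q$. By (\ref{matter}), $V$ is a function on $S$.

From now on $\ell$ and $\omega$ are canonical and $v$ is an affine
parameter of $\ell$. On any cut we normalize $n$ by $\ell\cdot n=1$ and
put
\be
h=-2\mu .
\ee
The cut is marginally trapped when $h>0$.

\medskip
\textbf{Change of cut}

Let $h_f$ belong to the cut $v=f$, where $f$ is a function on $S$.
Suppose first that $f>0$, and apply (\ref{Dmu}) to the normal $f\ell$
and the time $v/f$. This normal is affine, its rotation form is
$\omega+d\ln f$, and the corresponding expansion is $\mu/f$. The right
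side of (\ref{Dmu}) is independent of time. Integrating from $v/f=0$ to
$1$, we find
\begin{align}
h_f&=h_0+Lf, \label{hf}\\
Lf&=-\nabla_q^2f-2\langle\omega,df\rangle+(V-|\omega|^2)f .\nonumber
\end{align}
Comparing two cuts with a third one to the future of both removes the
restriction $f>0$. The operator $L$ is the adjoint of the stability
operator of the cut. Its role on horizons, and the link between its
principal eigenvalue and the sign of $\mu$, are known
\cite{ABL,BF,Mars}.

\medskip
\textbf{Prescribing the incoming expansion}

We now show that \textit{on a black hole horizon, for every smooth $w>0$
on $S$, there are cuts arbitrarily far in the future on which $h$ is a
positive constant times $w$.}

We use the following fact (Lemma 4.1 of \cite{AMS}). The operator $L$
has a real eigenvalue $\nu$ such that every eigenvalue has real part at
least $\nu$, and there are positive functions with $L\psi=\nu\psi$ and
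$L^*\psi^*=\nu\psi^*$. Let $v=0$ be a marginally trapped cut. From
(\ref{hf}),
\[
\oint\psi^*h_f\,dS=\oint\psi^*h_0\,dS+\nu\oint\psi^*f\,dS .
\]
If $\nu<0$, this is negative for all sufficiently late cuts, and none
of them is marginally trapped. Hence $\nu\ge0$.

If $\nu>0$, then $L$ is invertible. The function $g=L^{-1}w$ is
positive, because $0<w=Lg\le\nu g$ at a minimum of $g/\psi$. The cut
$f=cg-L^{-1}h_0$ has $h_f=cw$, and it is as late as we wish for large
$c$.

If $\nu=0$, choose $c=\oint\psi^*h_0\,dS/\oint\psi^*w\,dS>0$. The
principal eigenvalue is simple \cite{AMS}, so $Lf=cw-h_0$ has a
solution by the Fredholm alternative. Adding a large multiple of $\psi$
to $f$ makes the cut as late as we wish. This proves the statement.

\section{Constant spinors for the generic isolated horizons: Exact
solution}\label{sec:spinor}

Let $\lambda_0=\lambda_Ao^A$ and $\lambda_1=\lambda_A\iota^A$. The
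Dougan--Mason condition $m^a\nabla_a\lambda_A=0$ on a cut reads
\be
(\delta-\beta)\lambda_0=-\sigma\lambda_1,\qquad
(\delta+\beta)\lambda_1=\mu\lambda_0 . \label{hol}
\ee
For $\sigma=0$ these are the spatial frame alignment conditions of
\cite{WW}.

Introduce the stereographic coordinate $\zeta$ by
\[
e^1+ie^2=\frac{2\zeta}{1+|\zeta|^2},\qquad
e^3=\frac{1-|\zeta|^2}{1+|\zeta|^2},
\]
with the orientation of $\mathbf e$ chosen so that we may take
\[
\delta=p\,\partial_{\bar\zeta},\qquad
q=\frac{2\,d\zeta\,d\bar\zeta}{p^2},\qquad
p=\frac{1+|\zeta|^2}{\sqrt2\,R}.
\]
The commutator $[\bar\delta,\delta]$ gives
$\beta-\bar\alpha=-\delta\ln p$, and (\ref{U}) gives
$\beta+\bar\alpha=i\delta U$. Thus $2\beta=\delta(iU-\ln p)$. The
substitution
\be
\lambda_0=p^{-1/2}e^{iU/2}F,\qquad \lambda_1=p^{1/2}e^{-iU/2}G
\label{sub}
\ee
turns (\ref{hol}) into
\be
\partial_{\bar\zeta}F=-\sigma e^{-iU}G,\qquad
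\partial_{\bar\zeta}G=-\frac{h\,e^{iU}}{2p^2}\,F . \label{FG}
\ee

At $\zeta=\infty$ the dyad is singular only by a phase, so a smooth
spinor has bounded components. Conversely, solutions of (\ref{hol}) are
holomorphic sections of the spin bundle, so a bounded solution extends
smoothly over that point. Regularity therefore means $F=O(|\zeta|)$ and
$G=O(|\zeta|^{-1})$.

On a NEH we have $\sigma=0$, and Liouville's theorem makes $F$ a
polynomial of degree at most one. The right side of the second equation
in (\ref{FG}) is then $O(|\zeta|^{-3})$. Its only decaying solution is
the Cauchy transform
\be
G(\zeta)=-\frac1{4\pi}\oint
\frac{(h\,e^{iU}F)(\zeta')}{\zeta-\zeta'}\,dS', \label{G}
\ee
which is $O(|\zeta|^{-1})$ as required.

Let $\lambda^{(0)}$ and $\lambda^{(1)}$ be the solutions with $F=1$ and
$F=\zeta$. Their symplectic product is
\[
Z=\lambda^{(0)}_0\lambda^{(1)}_1-\lambda^{(0)}_1\lambda^{(1)}_0
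=G^{(1)}-\zeta G^{(0)} .
\]
The Cauchy kernel cancels in this combination, leaving
\be
Z=\frac1{4\pi}\oint h\,e^{iU}dS . \label{Z}
\ee

We conclude that \textit{on every cut of a NEH the solutions of
(\ref{hol}) form a two-dimensional space, given by (\ref{sub}) and
(\ref{G}) with $F$ linear. They provide a spin frame if and only if
$Z\neq0$.} Cuts with $Z=0$ are called \textit{exceptional}, and the
energy-momentum is not defined on them.

The component $\lambda_0$ is the same on all cuts. This is the time
condition of \cite{WW} in the canonical gauge, and we use it to
identify the spin spaces of different cuts. The product $Z$ depends on
the cut, so the frame must be normalized on each cut separately.

\section{The quasi-local energy-momentum of an isolated
horizon}\label{sec:P}

For a solution of (\ref{hol}) the Nester--Witten integral is
\cite{DM,Reall}
\be
I=\frac1{4\pi}\oint\left(-\mu|\lambda_0|^2+\rho|\lambda_1|^2\right)dS .
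\label{NW}
\ee
The Dougan--Mason energy-momentum $P$ is the matrix of this Hermitian
form in a basis with unit symplectic product. The mass is $|P|$.

In the basis $\lambda^{(0)},\lambda^{(1)}$ the matrix of
$|\lambda_0|^2$ is
\[
\frac1p\begin{pmatrix}1&\bar\zeta\\ \zeta&|\zeta|^2\end{pmatrix}
=\frac1{\sqrt2}
\begin{pmatrix}Y^0+Y^3&Y^1-iY^2\\ Y^1+iY^2&Y^0-Y^3\end{pmatrix},
\]
which is the spinor form of $Y$. Since $\rho=0$, the form (\ref{NW})
corresponds to the vector
\be
{\cal I}=\frac1{8\pi}\oint h\,Y\,dS . \label{I}
\ee
Dividing both basis spinors by $\sqrt Z$ normalizes the frame and gives
$P={\cal I}/|Z|$. Hence \textit{the energy-momentum of every
non-exceptional cut of a NEH is given by (\ref{P}).}

For constant $R$, $U$ and $h>0$ we recover $P=(R/2,\mathbf 0)$. In
general the cut enters only through $h$, and a positive constant factor
in $h$ cancels. The shear of $n$ and the radiation field $\Psi_4$ do
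not appear.

\section{News function and conserved quantities of generic isolated
horizons}\label{sec:news}

\textbf{The complete flux law}

In \cite{WW} the horizon is foliated by a time $s$ whose generator
$\partial_s$ has a surface gravity $2\epsilon_0$ that is constant on
each cut. Then $\partial_s=NB\ell$, where $N=\exp\int2\epsilon_0\,ds$
and $B>0$ is a function on $S$. The incoming expansion in that gauge is
$\mu_0=-h/(2NB)$. Put
\begin{align*}
\tilde{\cal I}&=\frac{\cal I}{N}=-\frac1{4\pi}\oint\mu_0B\,Y\,dS,\\
\tilde Z&=\frac ZN=-\frac1{2\pi}\oint\mu_0B\,e^{iU}dS .
\end{align*}
The vector $\tilde{\cal I}$ is the rescaled momentum integral of
\cite{WW}. Differentiating $P=\tilde{\cal I}/|\tilde Z|$ gives
\be
\dot P=-\frac1{4\pi|\tilde Z|}\oint\dot\mu_0B
\left[Y-2P\cos(U-\arg Z)\right]dS . \label{flux}
\ee
The first term is the flux of Wu and Wang divided by $|\tilde Z|$. The
second comes from the normalization of the frame and is of the same
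order. The two cancel when $\dot\mu_0$ is a constant multiple of
$\mu_0$ on the cut.

Let the cut $s=0$ be $v=0$. The later cuts are $v=T(s)B$ with
$T=\int_0^sN\,ds$. By (\ref{hf}), \textit{the integral of the flux law
is}
\be
P(s)=\frac{\oint(h_0+T\,LB)\,Y\,dS}
{2\,\big|\oint(h_0+T\,LB)\,e^{iU}dS\big|} . \label{Ps}
\ee

As an example take the Schwarzschild horizon of mass $M$, where
$L=(1-\nabla^2_{\mathring q})/4M^2$. Measure $v$ from the bifurcation
sphere, so that the symmetric cuts have $h=v/4M^2$. The cuts
$v=e^{s/4M}+\frac13\cos\theta$, $s>0$, are marginally trapped, and
\begin{align*}
\mu_0&=-\frac{1+e^{-s/4M}\cos\theta}{2M},\\
P&=M\left(1,0,0,\tfrac13e^{-s/4M}\right).
\end{align*}
Both $\dot\mu_0$ and the rate of change of the mass are non-zero,
although the space-time contains no radiation. Thus \textit{the news
function of a NEH records the change of cut}. There is no conflict with
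the vanishing fluxes of \cite{AKKL2}.

\medskip
\textbf{The conserved mass and its rest frame}

\paragraph*{Definition.} The \textit{mass} $M_\Delta$ of a black hole
horizon is the supremum of $|P|$ over its non-exceptional marginally
trapped cuts.

\smallskip
We prove the following three statements.

\textit{(i) $M_\Delta$ is finite if and only if $\osc U<\pi$. It is
unchanged if only the cuts to the future of a given cut are used.}

\textit{(ii) If $\osc U<\pi$, no marginally trapped cut is exceptional,
and the masses of these cuts take every value in $(0,M_\Delta)$.
Moreover $M_\Delta$ is the least $\mm>0$ for which}
\be
t\cdot Y\le2\mm\cos(U-\chi)\quad\text{on }S \label{dual}
\ee
\textit{holds for some future unit timelike $t$ and some constant
$\chi$.}

\textit{(iii) For $\mm=M_\Delta<\infty$ the pair $(t,e^{i\chi})$ in
(\ref{dual}) is unique. Along any sequence of marginally trapped cuts
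with $|P|\to M_\Delta$, the vector $P$ tends to $P_\Delta=M_\Delta t$.}

\smallskip
Let ${\cal K}\subset\mathbb R^{1,3}\times\mathbb C$ be the convex hull
of the image of the map $(Y,e^{iU})$. It is compact, and $y$ is future
causal for every $(y,z)\in{\cal K}$. A marginally trapped cut defines
the point
\[
(y,z)=\frac{\oint h\,(Y,e^{iU})\,dS}{\oint h\,dS}\in{\cal K},
\qquad P=\frac{y}{2|z|}.
\]
Every finite convex combination of point masses on $S$ is a weak limit
of smooth positive densities. By Sec.~\ref{sec:cut}, each such density
is realized by arbitrarily late cuts. The points defined by the
marginally trapped cuts to the future of any given cut are therefore
dense in ${\cal K}$, and
\be
M_\Delta=\sup\left\{\frac{|y|}{2|z|}:(y,z)\in{\cal K},\ z\ne0\right\}.
\label{primal}
\ee

If $\osc U\ge\pi$, there are two points of $S$ at which $U$ differs by
exactly $\pi$. On the segment joining their images in ${\cal K}$, $z$
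vanishes only at the midpoint. There $y$ is timelike, being the mean of
two non-parallel future null vectors. So $M_\Delta=\infty$.

If $\osc U<\pi$, then $|z|\ge\cos(\frac12\osc U)>0$ on ${\cal K}$. No
marginally trapped cut is exceptional, and the supremum (\ref{primal})
is attained at a point $(y_*,z_*)$. It is positive, so $y_*$ is
timelike. This proves (i). The mass depends continuously on the
density, the positive densities form a convex set, and the mass tends
to zero when the density concentrates at a point. Hence all values in
$(0,M_\Delta)$ occur.

Suppose that (\ref{dual}) holds. By linearity and the reversed
Cauchy--Schwarz inequality, every point of ${\cal K}$ satisfies
\be
|y|\le t\cdot y\le2\mm\,{\rm Re}(e^{-i\chi}z)\le2\mm|z| ,
\label{chain}
\ee
so $M_\Delta\le\mm$. For the converse put $t=y_*/|y_*|$ and
$\chi=\arg z_*$. The function $|y|-2M_\Delta|z|$ is non-positive on
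${\cal K}$. It vanishes at $(y_*,z_*)$ and is differentiable there. Its
derivative along the segment from $(y_*,z_*)$ to any point
$(Y,e^{iU})$ is therefore non-positive, that is,
\[
t\cdot Y-|y_*|-2M_\Delta\left[\cos(U-\chi)-|z_*|\right]\le0 .
\]
Since $|y_*|=2M_\Delta|z_*|$, this is (\ref{dual}) with $\mm=M_\Delta$.
This proves (ii).

Finally take any pair $(t,\chi)$ satisfying (\ref{dual}) with
$\mm=M_\Delta$, and any maximizer $(y,z)$ of (\ref{primal}). All
inequalities in (\ref{chain}) are then equalities, so $t=y/|y|$ and
$e^{i\chi}=z/|z|$. The pair is thus unique, and every maximizer has
$y/2|z|=M_\Delta t$. Compactness of ${\cal K}$ gives (iii).

By (\ref{qt}), condition (\ref{dual}) is equivalent to
$q\le4\mm^2\cos^2(U-\chi)\,q_t$, after shifting $\chi$ by $\pi$ if
necessary. This is the characterization (\ref{main}). Since $q$ and $U$
are the same on all cuts, \textit{$M_\Delta$ and $P_\Delta$ are
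conserved and can be computed from any one cut.}

\medskip
\textbf{Penrose and hoop inequalities}

Let $M_\Delta$ be finite. By (\ref{main}), $\sec^2(U-\chi)\,dS$ is at
most $4M_\Delta^2$ times the area element of a unit sphere. Integration
gives
\be
16\pi M_\Delta^2\ \ge\ A+\oint\tan^2(U-\chi)\,dS . \label{penrose}
\ee
In particular \textit{$16\pi M_\Delta^2\ge A$, with equality if and
only if $q$ is round and $U$ is constant.} Indeed, equality forces
$\cos(U-\chi)=1$ and $t\cdot Y=2M_\Delta$ everywhere. Conversely, for a
round metric and constant $U$, (\ref{dual}) holds with
$\mm=\sqrt{A/16\pi}$.

From $q\le4M_\Delta^2\,q_t$ we also find that \textit{the diameter of
the horizon is at most $2\pi M_\Delta$, and every circle of $q_t$ has
$q$-length at most $4\pi M_\Delta$.} The horizon is thus swept out in
every direction by hoops of length at most $4\pi M_\Delta$. This is a
quasi-local version of the hoop inequality in the form proposed by
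Gibbons \cite{Gibbons}.

If $q$ and $U$ are axisymmetric, choose $\mathbf e$ so that the
symmetry acts by rotations about the third axis. The average of
$(Y,e^{iU})$ over an orbit of length $C$ has $y=R(1,0,0,e^3)$, so
$|y|=C/2\pi$ and $|z|=1$. By (\ref{primal}), every orbit obeys
\be
C\le4\pi M_\Delta . \label{orbit}
\ee

\section{The Kerr--Newman horizon}

Here we prove that \textit{the Kerr--Newman event horizon, with $M>0$
and $a^2+Q^2\le M^2$, is a black hole horizon with}
\be
M_\Delta=M-\frac{Q^2}{2r_+} . \label{KN}
\ee
\textit{In particular $M_\Delta=M$ for every Kerr black hole.}

Take $a\ge0$. In ingoing coordinates the metric is
\[
g=\frac{\Delta_r}{\Sigma}\vartheta_1^2-2\vartheta_1dr
-\Sigma\,d\theta^2-\frac{\sin^2\theta}{\Sigma}\vartheta_2^2 ,
\]
where
\begin{align*}
\vartheta_1&=ds-a\sin^2\theta\,d\phi, &\Sigma&=r^2+a^2\cos^2\theta,\\
\vartheta_2&=(r^2+a^2)d\phi-a\,ds,
\end{align*}
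and $\Delta_r=r^2-2Mr+a^2+Q^2$ has largest root $r_+$. Put
$r_A^2=r_+^2+a^2$. The horizon Killing field is
$\xi=\partial_s+(a/r_A^2)\partial_\phi$, with surface gravity
$\kappa_+=(r_+-M)/r_A^2$. Note that $a\le M\le r_+\le2M$.

The generators are future complete because $\kappa_+\ge0$. On the cuts
$s={\rm const}$, with $\xi\cdot n=1$,
\[
2\mu=\tfrac12g^{sr}\partial_r\ln(g_{\theta\theta}g_{\phi\phi})
=-\frac{2r_+-\kappa_+a^2\sin^2\theta}{\Sigma}<0 .
\]
So the horizon is a black hole horizon.

With $x=\cos\theta$ and $\varphi=\phi-as/r_A^2$, its metric is
\[
q=r_A^2\left(\frac{dx^2}{E}+E\,d\varphi^2\right),\qquad
E=\frac{r_A^2(1-x^2)}{\Sigma}.
\]
Since $\xi$ and $\partial_\phi$ are commuting Killing fields,
\[
\omega(\partial_\phi)
=-\frac{\partial_r\,g(\xi,\partial_\phi)}{2g(\xi,\partial_r)}
=-aE\left(\kappa_++\frac{r_+}{\Sigma}\right).
\]
The canonical normal differs from $\xi$ by an axisymmetric factor,
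which leaves this component unchanged. By (\ref{U}) the component
equals $\pm E\,dU/dx$. Introduce
\[
j=\frac a{r_+},\qquad b=\frac{a^2}{r_A^2},\qquad k=\kappa_+a .
\]
Up to sign and a constant, $U=kx+\arctan jx$, and so
\be
\cos U=\frac{r_+}{\sqrt\Sigma}\,(\cos kx-jx\sin kx). \label{cosU}
\ee
The function $u={\rm artanh}\,x-bx$ satisfies $du=dx/E$. Hence
$q=R^2\mathring q$, with the unit round metric
$\mathring q=(du^2+d\varphi^2)/\cosh^2u$ and
\be
R=\frac{r_A^2}{\sqrt\Sigma}\,(\cosh bx-x\sinh bx). \label{RK}
\ee

We have $b\le\frac12$ and $0\le k\le ar_+/2r_A^2$, so $jk\le b/2$ and
$k^2\le b/4$. For $|x|\le1$ it follows that
\begin{align*}
\cos kx-jx\sin kx&\ge1-\left(\tfrac12k^2+jk\right)x^2\\
&\ge1-\tfrac58bx^2,\\
\cosh bx-x\sinh bx&\le1+\tfrac12b^2x^2\cosh\tfrac12-bx^2\\
&\le1-\tfrac23bx^2 ,
\end{align*}
where we used $\cosh\frac12<\frac43$. Thus $\cos U>0$, so that
$\osc U<\pi$, and
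\be
\frac R{\cos U}\le\frac{r_A^2}{r_+}\left(1-\frac{bx^2}{24}\right).
\label{gap}
\ee
This gives (\ref{dual}) with $t=(1,\mathbf 0)$, $\chi=0$ and
$\mm=r_A^2/2r_+$. The equator has length $2\pi r_A^2/r_+$, so
(\ref{orbit}) gives the opposite bound. Therefore
$M_\Delta=r_A^2/2r_+$, which is (\ref{KN}) because $r_A^2=2Mr_+-Q^2$.

For $a=0$, (\ref{KN}) is the Misner--Sharp mass $r_+/2$, which leaves
out the field energy outside the horizon. For $a\ne0$, (\ref{gap}) shows
that every marginally trapped cut has mass strictly below $M_\Delta$.
The supremum is approached as $h$ concentrates uniformly on the equator.

For $a\ne0$, (\ref{gap}) also shows that the maximum of $R/\cos U$ at
the equator is non-degenerate in $x$. It stays there under $C^2$-small
axisymmetric perturbations with $R$ even and $U$ odd. On all such
horizons $M_\Delta$ is the equatorial circumference divided by $4\pi$,
a familiar mass estimate in numerical relativity \cite{Baiotti}.
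Equation (\ref{main}) extends that estimate to horizons with no
equator.

\section{Horizons with shear}

Radiation crossing the horizon produces shear. Consider any space-like
sphere with $\rho=0$ and $\mu<0$, such as a leaf of a rotating
dynamical horizon. Scale $\ell$ so that the one-form with
$\omega(m)=\bar\alpha+\beta$ is divergence free. Define $U$, $Y$ and
$h$ as before, and define $P$, $Z$ and ${\cal I}$ by the integrals
(\ref{P}), (\ref{Z}) and (\ref{I}). Assume $\osc U<\pi$, let $\mm$ be
the least constant in (\ref{dual}), and choose $\mathbf e$ so that the
corresponding $t$ is $(1,\mathbf 0)$. Then $R\le2\mm$, and by
(\ref{chain}) each component of $P$ is at most $\mm$ in modulus. Put
$W=\max(hR^2)$ and
\[
\varepsilon=\frac{W\max|\sigma|}{\sqrt3},\qquad
\eta=\frac1{(1-\varepsilon)^2}-1 .
\]

We show that \textit{if $\varepsilon<1$ and $\eta W<|Z|$, the sphere is
not exceptional, and each component of its Dougan--Mason
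energy-momentum $P_\sigma$ obeys}
\be
|P_\sigma^\alpha-P^\alpha|\le\frac{2\mm\,\eta W}{|Z|-\eta W}.
\label{error}
\ee

Write $\lambda_0=R^{1/2}e^{iU/2}{\sf F}$ and
$\lambda_1=R^{-1/2}e^{-iU/2}{\sf G}$. Then (\ref{FG}) becomes
\[
\eth{\sf F}=-\sigma e^{-iU}{\sf G},\qquad
\eth{\sf G}=-\tfrac12hR^2e^{iU}{\sf F},
\]
where $\eth$ belongs to the unit sphere and ${\sf F}$, ${\sf G}$ have
spin weights $\frac12$, $-\frac12$. We use the root mean square norm on
the unit sphere. On harmonics of degree $l$ and spin weight
$\mathsf s$, the singular values of $\eth$ are
$[(l-\mathsf s)(l+\mathsf s+1)/2]^{1/2}$ \cite{PR}. On weight
$-\frac12$ it therefore has an inverse of norm $\sqrt2$. On weight
$\frac12$ it has a two-dimensional kernel and a right inverse of norm
$\sqrt{2/3}$.

The second equation determines ${\sf G}$ linearly from ${\sf F}$, with
$\|{\sf G}\|\le W\|{\sf F}\|/\sqrt2$. The first then reads
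${\sf F}={\sf F}_0+{\cal T}{\sf F}$, where $\eth{\sf F}_0=0$ and
$\|{\cal T}\|\le\varepsilon$. The solutions are thus
${\sf F}=(1-{\cal T})^{-1}{\sf F}_0$. They are smooth by ellipticity,
and
\[
\|{\sf F}-{\sf F}_0\|\le\frac{\varepsilon}{1-\varepsilon}\|{\sf F}_0\|.
\]
Replacing ${\sf F}_0,{\sf F}_0'$ by ${\sf F},{\sf F}'$ changes a
bounded bilinear or Hermitian form by at most
$\eta\|{\sf F}_0\|\|{\sf F}_0'\|$ times its norm.

The two kernel elements used in Sec.~\ref{sec:spinor} are orthogonal,
with $\|{\sf F}_0\|^2=1/\sqrt2$. The symplectic product $Z_\sigma$ of
the corresponding solutions is holomorphic on the sphere and hence
constant. It equals the mean of ${\sf F}{\sf G}'-{\sf G}{\sf F}'$, a
form in ${\sf F},{\sf F}'$ of norm at most $\sqrt2W$. The integral
(\ref{NW}) is the mean of $\frac12hR^3|{\sf F}|^2$, a form of norm at
most $\mm W$. Let ${\cal I}_\sigma$ be the vector it defines on these
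solutions. A component of a vector is at most $\sqrt2$ times the
operator norm of its spinor matrix, so
\[
|Z_\sigma-Z|\le\eta W,\qquad
|{\cal I}_\sigma^\alpha-{\cal I}^\alpha|\le\mm\,\eta W .
\]
Thus $Z_\sigma\ne0$, and (\ref{error}) follows from
\[
|Z_\sigma|(P_\sigma-P)={\cal I}_\sigma-{\cal I}-(|Z_\sigma|-|Z|)P .
\]

\section{Conclusions}

On a non-expanding horizon the Dougan--Mason construction reduces to
the two integrals in (\ref{P}). With the spin frame normalized, the
flux law of \cite{WW} becomes (\ref{flux}), and its solution is
(\ref{Ps}). The resulting change of energy-momentum comes from the
choice of cuts. On a black hole horizon with $\osc U<\pi$, that choice
can give the mass any value between $0$ and $M_\Delta$.

The upper end of this range is a conserved quantity of the horizon. It
is determined by (\ref{main}), selects a rest frame, satisfies
(\ref{penrose}) and equals the ADM mass on the whole Kerr family.

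These results have three limits. The mass $M_\Delta$ is infinite when
$\osc U\ge\pi$, although this never happens for Kerr--Newman. The
inequality (\ref{penrose}) is quasi-local, and we do not claim that
$M_\Delta$ is bounded by the ADM or Bondi mass of a general space-time.
For horizons with shear we have the estimate (\ref{error}), but no
balance law for the mass.

\end{document}
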